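\documentclass[prd,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Analytic bounds on the anomalous dimension of the Balitsky-Kovchegov dipole amplitude around the saturation scale}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Models of the dipole cross section commonly assign the value $0.628$ or $1/2$ to the anomalous dimension at the saturation scale, whereas numerical solutions of the Balitsky-Kovchegov (BK) equation approach about $0.44$. We treat this region analytically, keeping the full leading order kernel at fixed coupling. By mapping the BK equation onto a one-dimensional cascade we obtain an exact factorization of every geometrically scaling solution. It implies that one explicit function bounds the anomalous dimension from above, for all dipole sizes and all growth rates of the saturation scale. At the saturation scale the bound is smaller than $0.48$, so that no scaling solution takes either of the model values. A second comparison argument gives a lower bound for the universal solution. For the McLerran-Venugopalan and Golec-Biernat--W\"usthoff initial conditions we thereby prove that the limiting anomalous dimension at the saturation scale lies between $0.41$ and $0.48$. No numerical solution of the equation is used.
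\end{abstract}

\maketitle

\section{Introduction}

Many cross sections at small $x$ can be expressed through the amplitude $N(r,x)$ for the scattering of a color dipole of size $r$ off the target. For a large nucleus and a large number of colors, its dependence on $x$ is governed by the Balitsky-Kovchegov (BK) equation \cite{Balitsky,Kovchegov}. The amplitude rises from zero to the unitarity limit around $r=1/Q_s(x)$, where $Q_s$ is the saturation scale. At large rapidity it becomes a function of $rQ_s(x)$ alone. This geometric scaling is also seen in the HERA data \cite{SGK}.

The two tails of the scaling function are well understood; see Ref.~\cite{Iancu} for a recent review. For $rQ_s\ll1$ it behaves as $(r^2Q_s^2)^{\gamma_s}$ times a logarithm, with $\gamma_s\approx0.628$ \cite{IIMc,MT,MP}. For $rQ_s\gg1$ it follows the Levin-Tuchin law \cite{LT}. In between there is no small parameter. The analytic solutions available there replace the kernel by a leading twist approximation or a truncated expansion \cite{LT,MPS}. Phenomenological models \cite{IIM,KKT,DHJ} instead carry an exponent of the linear equation, $0.628$ or $1/2$, all the way to $Q_s$.

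Boer, Utermann and Wessels (BUW) \cite{BUW} tested this practice against numerical solutions. They found that the anomalous dimension approaches a limiting function $\gamma_\infty(rQ_s)$, common to all the sufficiently steep initial conditions they tried, with $\gamma_\infty(1)\approx0.44$. A recent numerical study \cite{Spezzano} also finds the interior of the BK front to be very different from that of the diffusive approximation. To our knowledge, the value found by BUW has not been derived or bounded analytically for the full kernel.

Theorems on branching random walks do apply to the full kernel. They show that $1-N$ is a mixture of stretched exponentials \cite{ABM,Madaule}; see Ref.~\cite{MM} for the corresponding picture of dipole evolution. The mixing distribution is known only implicitly, however, and the representation by itself gives no more than $\gamma_\infty(1)<\gamma_s$. Here we extract explicit factors from this distribution and prove
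\be
0.41<\gamma_\infty(1)<0.48 .
\label{main}
\ee
The upper bound is one value of an explicit function that bounds the anomalous dimension at every $r$. This function applies to all scaling solutions, including the nonuniversal ones.

In Section II we define the anomalous dimension and state the results. Section III collects the known facts about the BK equation that we need. Section IV contains the derivation of the factorization and of the two bounds, followed by their application to the usual initial conditions. Section V gives our conclusions.

\section{The anomalous dimension of dipole models}

Following Refs.~\cite{KKT,DHJ,BUW}, we write
\be
N(r,x)=1-\exp\left[-\tfrac14\left(r^2Q_s^2(x)\right)^{\gamma(r,x)}\right].
\label{ansatz}
\ee
For a given amplitude this defines both $Q_s$ and $\gamma$. The saturation scale is the point where $N$ equals
\be
N_s=1-e^{-1/4}=0.221199\ldots
\ee
With $t=\ln(r^2Q_s^2)$, $S=1-N$ and $\Omega=-\ln S$, one has
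\be
\gamma(t)=\frac{\ln[4\Omega(t)]}{t},\qquad
\gamma_{\rm sat}\equiv\gamma(t=0)=4e^{1/4}N'(0).
\label{gammadef}
\ee
Thus $\gamma_{\rm sat}$ measures the slope of the amplitude at a fixed height, and does not depend on the unit in which $r$ is measured.

The model of Golec-Biernat and W\"usthoff (GBW) \cite{GBW} has $\gamma=1$. Dumitru, Hayashigaki and Jalilian-Marian (DHJ) \cite{DHJ} impose $\gamma_{\rm sat}=\gamma_s$ at all rapidities, and Kharzeev, Kovchegov and Tuchin (KKT) \cite{KKT} impose $\gamma_{\rm sat}=1/2$. In both of these models $\gamma$ increases towards small $r$. The model of Ref.~\cite{IIM} is normalized differently, but has $N'/N\geq\gamma_s$ at the height $N_s$, and hence $\gamma_{\rm sat}>\gamma_s$. We use the coordinate space definition (\ref{ansatz}) throughout, without the replacement of $r$ by $1/k$ inside $\gamma$ that is sometimes made in applications.

Our bounds are built from the exponential integral $E_1(w)=\int_w^\infty dz\,e^{-z}/z$, through
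\be
n(w)=1-e^{-w}+wE_1(w),\qquad
N_*(t)=\int_0^\infty dy\,y\,e^{-y}\;n\!\left((e^{t-\tau}/y)^{\gamma_s}\right).
\label{Nstar}
\ee
The constant $\tau$ is fixed by $N_*(0)=N_s$. Let $\gamma_*(t)$ be the anomalous dimension of $N_*$. By a scaling solution we mean a solution of the BK equation that depends on $t$ only, and is continuous and nondecreasing from 0 to 1. We will prove the following statements.
\begin{enumerate}
\item Every scaling solution has the form
\be
S(t)=\int dG(s)\int_0^\infty dy\,y\,e^{-y}\exp\left[-(e^{t-s}/y)^{\gamma_s}\right],
\qquad 0\leq G'\leq\gamma_sG,
\label{rep}
\ee
where $G$ is an absolutely continuous probability distribution function on the real line.
\item Every scaling solution satisfies $\gamma(t)\leq\gamma_*(t)<\gamma_s$ for all $t$, and $\gamma_{\rm sat}\leq\gamma_*(0)<0.48$.
\item The scaling solution with the slowest growth of $Q_s$, which we call critical, satisfies $\gamma_{\rm sat}>0.41$. More generally, its slope obeys the lower bound (\ref{lower}) below.
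\end{enumerate}
The critical solution is the limit reached from the GBW and McLerran-Venugopalan (MV) \cite{MV} initial conditions, as we recall in Section IV.E. Statements 2 and 3 therefore give Eq.~(\ref{main}).

\section{Balitsky-Kovchegov equation and its scaling solutions}

We consider the leading order equation at fixed coupling $\bar\alpha_s$, without impact parameter dependence. With $Y=\bar\alpha_s\ln(x_0/x)$ and $\vec r_2=\vec r-\vec r_1$ it is
\be
\partial_YN(r)=\int\frac{d^2r_1}{2\pi}\frac{r^2}{r_1^2r_2^2}
\left[N(r_1)+N(r_2)-N(r)-N(r_1)N(r_2)\right]
\equiv\chi(\partial_t)N-V[N].
\label{BK}
\ee
Here $t=\ln r^2$ in any fixed unit, and $V[N]$ is the quadratic term. The linear operator multiplies $e^{\omega t}$, for $0<{\rm Re}\,\omega<1$, by
\be
\chi(\omega)=\int_0^1dz\,\frac{z^{\omega-1}+z^{-\omega}-2}{1-z}
=\frac1\omega+\sum_{j\geq1}\left[\frac1{j+\omega}+\frac1{j-\omega}-\frac2j\right].
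\label{chi}
\ee
The ratio $\chi(\omega)/\omega$ decreases on $(0,\gamma_s)$ and increases on $(\gamma_s,1)$, where $\gamma_s\approx0.62755$. Its minimum is $v_s\approx4.883$. For $v\geq v_s$ we denote the roots of $\chi(\omega)=v\omega$ in $(0,1)$ by $\gamma_-\leq\gamma_s\leq\gamma_+$.

Equation (\ref{BK}) describes Mueller's cascade \cite{Mueller}, in which dipoles split independently at the rate given by the kernel. Let $e^{\xi_i(Y)}$ be the squared sizes of the descendants of a dipole of unit size. As in the derivation of the equation \cite{Kovchegov}, its solution is
\be
S(t,Y)=\E\prod_iS(t+\xi_i(Y),0),\qquad\mbox{with}\qquad
\E\sum_ie^{\omega\xi_i(Y)}=e^{\chi(\omega)Y}.
\label{cascade}
\ee
The total splitting rate is infinite, but the cascade is well defined as a branching L\'evy process \cite{BM}. Since the evolution is autonomous and scale invariant, a scaling solution has $\ln Q_s^2=vY+{\rm const}$ for some speed $v$. Its profile therefore satisfies
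\be
S(t)=\E\prod_iS(t+\xi_i(Y)-vY)\qquad\mbox{for all }Y>0.
\label{fixed}
\ee

If $N$ is smooth and $N+|N'|\leq{\rm const}\times e^{\epsilon t}$ for some $0<\epsilon<1$, Eq.~(\ref{fixed}) is equivalent to
\be
vN'=\chi(\partial_t)N-V[N].
\label{wave}
\ee
Indeed, the mean rate of total variation of the product in (\ref{fixed}) is then bounded by a multiple of $\E\sum_ie^{\epsilon(t+\xi_i-vY)}$, so Dynkin's formula applies. The drift of the product is the sum over $i$ of the residual of Eq.~(\ref{wave}) at $t+\xi_i-vY$, multiplied by the remaining factors. It vanishes if (\ref{wave}) holds, and differentiation at $Y=0$ gives the converse.

We need three known results. They hold for a nonlattice cascade that never dies out, has the mean given in Eq.~(\ref{cascade}), and for which $W_\omega=\sum_ie^{\omega\xi_i(Y)}$ has a finite moment of some order $p>1$ for each $0<\omega<1$.
\begin{itemize}
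\item[(a)] For $v>v_s$ the martingale $\sum_ie^{\gamma_-(\xi_i-vY)}$ converges almost surely to a positive finite limit $Z$. For $v=v_s$ the same is true of $\sum_i(v_sY-\xi_i)e^{\gamma_s(\xi_i-v_sY)}$. In both cases $S(t)=\E\exp(-Ze^{\gamma_-t})$ solves Eq.~(\ref{fixed}) \cite{Biggins,MS}.
\item[(b)] Up to a shift in $t$, this is the only scaling solution of speed $v$. Moreover $Ne^{-\gamma_-t}$ is a slowly varying function of $e^t$ as $t\to-\infty$ (Theorems 2.2 and 3.1 of Ref.~\cite{ABM}). In particular $N=O(e^{\omega t})$ for every $0<\omega<\gamma_-$.
\item[(c)] Let $m(Y)=v_sY-\frac{3}{2\gamma_s}\ln Y$, and let $Y\to\infty$ through the multiples of any $h>0$. The points $\xi_i-m(Y)$ converge in law to a Poisson process of random intensity ${\rm const}\times Ze^{-\gamma_s\xi}d\xi$, with each atom replaced by an independent copy of a fixed random cluster. The sums $\sum_ie^{\omega(\xi_i-m(Y))}$ are tight for every $\omega>\gamma_s$ (Theorem 1.1 and Proposition 2.1 of Ref.~\cite{Madaule}, building on Ref.~\cite{Aidekon}). Also, $\sqrt Y\sum_ie^{\gamma_s(\xi_i-v_sY)}$ converges in probability to a positive multiple of $Z$ \cite{AS}.
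\end{itemize}

To check the moment condition, take $1<p<\min(2,1/\omega)$. A splitting of dipole $i$ changes $W_\omega$ by $e^{\omega\xi_i}\delta$, where $\delta=(r_1^{2\omega}+r_2^{2\omega})/r^{2\omega}-1$. Both $|\delta|$ and $|\delta|^p$ are integrable against the kernel. The inequalities $|a+b|^p\leq a^p+pa^{p-1}b+2|b|^p$ for $a\geq0$, and $\sum_ie^{p\omega\xi_i}\leq W_\omega^p$, then show that $\E W_\omega^p$ grows at most exponentially in $Y$.

There are no scaling solutions with $v<v_s$. For such $v$, result (c) gives $\max_i\xi_i-vY\to\infty$ in probability, and Eq.~(\ref{fixed}) forces $S=0$. The critical solution is thus the one with $v=v_s$.

\section{Anomalous dimension of the scaling solutions}

\subsection{Reduction to a one-dimensional cascade}

Consider a second cascade, with two kinds of events labeled by $0<z<1$. An object of size $a$ splits into objects of sizes $za$ and $(1-z)a$ at the rate $dz/[2z(1-z)]$. It also grows to the size $a/z$, without splitting, at the rate $dz/(1-z)$. The splittings alone would form a homogeneous fragmentation, whose traveling waves were studied in Ref.~\cite{BHK}.

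With $t=\ln a$, the two kinds of events contribute
\be
\int_0^1dz\,\frac{z^\omega+(1-z)^\omega-1}{2z(1-z)}=\int_0^1dz\,\frac{z^{\omega-1}-1}{1-z}
\qquad\mbox{and}\qquad\int_0^1dz\,\frac{z^{-\omega}-1}{1-z}
\ee
to the growth rate of $\E W_\omega$. The sum is exactly $\chi(\omega)$. The moment condition follows as before, so results (a) and (b) apply. For every $v\geq v_s$ there is therefore a positive random variable $Z_1$ such that
\be
C(t)=1-\E\exp(-Z_1e^{\gamma_-t})
\label{C}
\ee
solves the analog of Eq.~(\ref{wave}),
\be
vC'=\chi(\partial_t)C-U[C],\qquad
U[C](t)=\int_0^1dz\,\frac{C(t+\ln z)\,C(t+\ln(1-z))}{2z(1-z)}.
\label{wave1}
\ee
We write $\hat f(\omega)=\int dt\,e^{-\omega t}f(t)$. In the strip $0<{\rm Re}\,\omega<\gamma_-$,
\be
\hat C(\omega)=\frac1\omega\,\Gamma(1-\omega/\gamma_-)\,\E Z_1^{\omega/\gamma_-}.
\label{Chat}
\ee
This is finite by (b), and it decays exponentially along vertical lines.

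The two cascades are related by the average
\be
(Af)(t)=\int_0^\infty dy\,e^{-y}f(t-\ln y),\qquad Ae^{\omega t}=\Gamma(1-\omega)e^{\omega t}.
\ee
To see this, insert $e^{\omega_1t}$ and $e^{\omega_2t}$ for the two factors in $U$ and in $V$. The results are $e^{(\omega_1+\omega_2)t}$ times the real and the complex Beta integral, respectively:
\be
U_{12}=\frac{\Gamma(\omega_1)\Gamma(\omega_2)}{2\Gamma(\omega_1+\omega_2)},\qquad
V_{12}=U_{12}\,\frac{\Gamma(1-\omega_1-\omega_2)}{\Gamma(1-\omega_1)\Gamma(1-\omega_2)}.
\label{vertex}
\ee
Both integrals converge absolutely if $0<{\rm Re}\,\omega_{1,2}<1/2$. Representing $C$ by the inverse transform of (\ref{Chat}) along a line with small positive real part, we obtain $V[AC]=AU[C]$.

The operator $A$ commutes with $\partial_t$ and $\chi(\partial_t)$, so $AC$ solves Eq.~(\ref{wave}). It increases from 0 to 1, and it obeys the growth condition stated above that equation because $C'\leq\gamma_-C$. By the uniqueness in (b), the BK scaling solution of speed $v$ is
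\be
N=AC,
\label{NAC}
\ee
where the free shift is absorbed in the normalization of $Z_1$.

\subsection{Factorization of the amplitude}

We call a function of $\omega$ \emph{positive} if it equals $\int\mu(ds)\,e^{-\omega s}$ in the strip $0<{\rm Re}\,\omega<\gamma_-$ for some positive measure $\mu$. Products of positive functions are positive. The transform of Eq.~(\ref{wave1}) is
\be
[\chi(\omega)-v\omega]\,\hat C(\omega)=\hat U(\omega).
\label{Meq}
\ee
We will extract one positive function from each side.

Let $u=e^{\gamma_-t}$, let $Z_2$ be an independent copy of $Z_1$, and put $\sigma_1=z^{\gamma_-}Z_1$ and $\sigma_2=(1-z)^{\gamma_-}Z_2$. Differentiating $U[C]$ and using the symmetry $z\leftrightarrow1-z$ gives
\be
U'(t)=\int_0^1\frac{dz}{z(1-z)}\,\E\left[(1-e^{-\sigma_1u})\,\gamma_-\sigma_2u\,e^{-\sigma_2u}\right]
=\gamma_-\int_0^1\frac{dz}{z(1-z)}\,\E\left[\sigma_2\int_{\sigma_2}^{\sigma_1+\sigma_2}d\sigma\,u^2e^{-\sigma u}\right].
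\ee
This is a superposition of translates of $u^2e^{-u}$ with positive weights. The transform of $u^2e^{-u}$ is $\Gamma(2-\omega/\gamma_-)/\gamma_-$. Hence
\be
P_1(\omega)=\frac{\omega\,\hat U(\omega)}{\Gamma(2-\omega/\gamma_-)}
\ee
is positive.

On the left side of Eq.~(\ref{Meq}), $v\omega$ is the linear interpolant of $\chi$ at $\gamma_\pm$, or its tangent if the roots coincide. Taking the second divided difference of each term in Eq.~(\ref{chi}), we find
\be
\chi(\omega)-v\omega=(\gamma_--\omega)(\gamma_+-\omega)\,k(\omega),\qquad
k(\omega)=\sum_{j\geq0}\frac{a_j}{j+\omega}+\sum_{j\geq1}\frac{b_j}{j-\omega},
\label{k}
\ee
with the positive coefficients
\be
a_j=\frac1{(j+\gamma_-)(j+\gamma_+)},\qquad b_j=\frac1{(j-\gamma_-)(j-\gamma_+)}.
\ee
Multiplying term by term gives $\omega(1-\omega)k(\omega)=a_0-\Psi(\omega)$, where
\be
\Psi(\omega)=\omega\Big(\sum_{j\geq0}a_j-\sum_{j\geq1}b_j\Big)
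+\sum_{j\geq1}(j+1)a_j\left(\frac j{j+\omega}-1\right)
+\sum_{j\geq2}(j-1)b_j\left(\frac j{j-\omega}-1\right).
\ee
This is the exponent of a L\'evy process, $\E e^{\omega X_\lambda}=e^{\lambda\Psi(\omega)}$.\footnote{Processes whose jumps are mixtures of exponentials are familiar from Wiener-Hopf theory \cite{KKP}. A random walk description of the linear BFKL evolution itself is discussed in Ref.~\cite{Prygarin}.} The process has a constant drift and exponentially distributed jumps of mean size $1/j$. These occur downwards at the rate $(j+1)a_j$ and upwards at the rate $(j-1)b_j$. The jump sizes are summable, since $a_j,b_j=O(j^{-2})$. On $(0,1)$ we have $k>0$, and thus $\Psi<a_0$. It follows that
\be
P_2(\omega)=\frac{a_0}{\omega(1-\omega)k(\omega)}=a_0\int_0^\infty d\lambda\,e^{-a_0\lambda}\,\E e^{\omega X_\lambda}
\ee
is positive as well.

Now let $G_v$ be the distribution function of $-{\bf e}-(\ln Z_1)/\gamma_-$, where ${\bf e}$ is an independent exponential variable of mean one. Its transform is $\hat G_v=\E Z_1^{\omega/\gamma_-}/[\omega(1-\omega)]$. Equations (\ref{Chat}), (\ref{NAC}), (\ref{Meq}) and (\ref{k}) give
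\be
\hat N=\Gamma(2-\omega)\,\Gamma(1-\omega/\gamma_-)\,\hat G_v,\qquad
(1-\omega/\gamma_+)\,\hat G_v=P_1P_2 .
\label{fact}
\ee
The second identity says that $G_v-G_v'/\gamma_+\geq0$. For $v=v_s$ we have $\gamma_\pm=\gamma_s$, and Eq.~(\ref{fact}) is the transform of Eq.~(\ref{rep}) with $G=G_v$.

For $v>v_s$ we need the inequality
\be
\gamma_+-\gamma_s\leq\gamma_s-\gamma_- .
\label{roots}
\ee
To prove it, write
\be
g(\omega)\equiv\frac{\chi(\omega)}\omega=\frac1{\omega^2}+\sum_{j\geq1}\frac1j\left[\frac1{j-\omega}-\frac1{j+\omega}\right].
\ee
The Taylor series of $g$ around $\gamma_s$ has radius $1-\gamma_s$ and no linear term. Its coefficient of odd order $l\geq3$ is at least
\be
(1-\gamma_s)^{-l-1}-(l+1)\gamma_s^{-l-2}.
\ee
For $l=3$ the first term exceeds $51$ and the second is below $42$. Under $l\to l+2$ the first is multiplied by more than 7 and the second by less than 4. All these coefficients are therefore positive, and $g(\gamma_s+d)\geq g(\gamma_s-d)$ for $0<d<1-\gamma_s$. Choosing $d=\gamma_+-\gamma_s$ gives $g(\gamma_-)=g(\gamma_+)\geq g(\gamma_s-d)$. Since $g$ decreases below $\gamma_s$, Eq.~(\ref{roots}) follows.

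Next consider
\be
R_i(\omega)=\frac{\Gamma(i-\omega/\gamma_-)}{\Gamma(i-\omega/\gamma_s)},\qquad i=1,2.
\ee
By the Weierstrass product, $R_i$ is, up to exponentials of linear functions of $\omega$, the product over $j\geq i$ of
\be
\frac{1-\omega/(j\gamma_s)}{1-\omega/(j\gamma_-)}
=\frac{\gamma_-}{\gamma_s}+\frac{1-\gamma_-/\gamma_s}{1-\omega/(j\gamma_-)}.
\ee
Each factor is the transform of a probability law with variance $O(j^{-2})$, and the exponentials center these laws up to an overall shift. Thus $R_1$ and $R_2$ are transforms of probability laws, and $\hat G=R_1\hat G_v$ defines a distribution function $G$. From Eq.~(\ref{fact}),
\be
\hat N=\Gamma(2-\omega)\,\Gamma(1-\omega/\gamma_s)\,\hat G,\qquad
(1-\omega/\gamma_s)\,\hat G=P_1P_2R_2\,\frac{(1-\omega/\gamma_s)^2}{(1-\omega/\gamma_-)(1-\omega/\gamma_+)}.
\ee
The last factor is a positive multiple of
\be
1+\frac1{\gamma_+-\gamma_-}\int_0^\infty ds\,e^{\omega s}
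\left[(\gamma_s-\gamma_-)^2e^{-\gamma_-s}-(\gamma_+-\gamma_s)^2e^{-\gamma_+s}\right].
\ee
The bracket is nonnegative by Eq.~(\ref{roots}). Hence $G'\leq\gamma_sG$ for every $v\geq v_s$, which proves statement 1.

\subsection{Upper bound as a function of $r$}

The steepest distribution function allowed by Eq.~(\ref{rep}) is $G_*(s)=\min(1,e^{\gamma_s(s-\tau)})$. Since $\int_0^1dz\,e^{-w/z}=1-n(w)$, it produces the amplitude $N_*$ of Eq.~(\ref{Nstar}). We compare $N$ with $N_*$ by counting crossings, a classical device \cite{KPP,Karlin}.

The function $G(s)e^{-\gamma_ss}$ is nonincreasing, and $G\leq1$. Therefore $G-G_*$ is nonnegative to the left of some point $s_0$ and nonpositive to its right. Furthermore
\be
N(t)-N_*(t)=\int ds\,f(t-s)\,[G(s)-G_*(s)],
\ee
where $f$ is the convolution of the densities $\exp(2s-e^s)$ and $\gamma_s\exp(\gamma_ss-e^{\gamma_ss})$. Both are log-concave, and hence so is $f$. The integral vanishes at $t=0$, so we may take $s_0$ finite and write
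\be
N(t)-N_*(t)=\int ds\,f(-s)\,[G(s)-G_*(s)]\left[\frac{f(t-s)}{f(-s)}-\frac{f(t-s_0)}{f(-s_0)}\right].
\ee
By log-concavity, $f(t-s)/f(-s)$ increases with $s$ for $t>0$ and decreases for $t<0$. Consequently
\be
N(t)\geq N_*(t)\quad(t\leq0),\qquad N(t)\leq N_*(t)\quad(t\geq0),\qquad N'(0)\leq N_*'(0).
\label{cross}
\ee
By Eq.~(\ref{gammadef}), this is $\gamma(t)\leq\gamma_*(t)$. The value of $N_s$ played no role in the argument, so $N_*$ is at least as steep as any scaling solution at every height.

As a function of $u=e^{\gamma_st}$, the quantity $1-N_*$ is the Laplace transform of a nonconstant random variable. Thus $\Omega_*=-\ln(1-N_*)$ is strictly concave in $u$ and vanishes at $u=0$. It follows that $d\ln\Omega_*/dt<\gamma_s$, and hence $\gamma_*(t)<\gamma_s$.

It remains to bound $\gamma_*(0)$. From $n'(w)=E_1(w)$, $n''(w)=-e^{-w}/w\leq1-1/w$ and the behavior of $E_1$ at zero, we have for all $w>0$
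\be
n(w)\leq w\left(\ln\frac1w+1-\gamma_E\right)+\frac{w^2}2,\qquad
n(w)-wn'(w)=1-e^{-w}\geq w-\frac{w^2}2,
\label{nbounds}
\ee
where $\gamma_E$ is Euler's constant. Put $\rho=\Gamma(2-\gamma_s)\,e^{\gamma_s(t-\tau)}$ and $D=N_*-N_*'/\gamma_s$. Integrating Eq.~(\ref{nbounds}) over $y$ gives
\be
N_*\leq\rho\left(\ln\frac1\rho+b\right)+\kappa\rho^2,\qquad D\geq\rho-\kappa\rho^2,
\ee
with
\be
b=1-\gamma_E+\ln\Gamma(2-\gamma_s)+\gamma_s\psi(2-\gamma_s)<0.249,\qquad
\kappa=\frac{\Gamma(2-2\gamma_s)}{2\Gamma(2-\gamma_s)^2}<0.78 .
\ee
Here $\Gamma(2-\gamma_s)\approx0.8891$, $\psi(2-\gamma_s)\approx-0.0900$ and $\Gamma(2-2\gamma_s)\approx1.2323$.

At $\rho=0.07695$ these inequalities give $N_*<0.22113<N_s$ and $D>0.07233$. Both $N_*$ and $D$ increase with $\rho$, so $D>0.07233$ also at $t=0$. Therefore
\be
\gamma_*(0)=4e^{1/4}\gamma_s\,[N_s-D(0)]<5.1362\times0.6276\times0.14887<0.48,
\ee
which completes the proof of statement 2.

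A simple formula follows for $rQ_s<1$. Since
\be
H(w)\equiv(1-w\partial_w)^2n(w)=1-(1+w)e^{-w}\geq0,
\label{H}
\ee
the function $N_*e^{-\gamma_st}$ is convex and lies above its tangent at $t=0$. Together with $\Omega\geq N\geq N_*$, this gives
\be
\gamma\leq\gamma_s-\frac{\ln(0.884+0.181L)}{L},\qquad L=\ln\frac1{r^2Q_s^2}>0.
\label{smallr}
\ee
For instance, $\gamma<0.52$ at $rQ_s=0.1$ and $\gamma<0.53$ at $rQ_s=0.01$.

\subsection{Lower bound for the critical solution}

We now take $v=v_s$. For $w>0$ let $n_w(t)=n(we^{\gamma_st})$, and define
\be
\eta(w)=\frac{wE_1(w)}{n(w)},\qquad
\Delta(w)=\big([\chi(\partial_t)-v_s\partial_t]\,n_w\big)(0),\qquad
{\cal V}(w)=V[n_w](0).
\ee
These are integrals of known functions. We claim that, for every $w$ and $t$,
\be
N(t)<\frac{n(w)\Delta(w)}{{\cal V}(w)}\quad\Longrightarrow\quad\frac{N'(t)}{N(t)}>\gamma_s\,\eta(w).
\label{lower}
\ee

Suppose that $N'/N\leq\gamma_s\eta(w)$ at $t$. This inequality cannot hold on all of $(-\infty,t]$, because $\eta(w)<1$ and $N=O(e^{\omega t})$ for every $\omega<\gamma_s$. So there is a point $t_0\leq t$ at which $N'/N=\gamma_s\eta(w)$. We move the origin to $t_0$ and set $p=N(0)/n(w)$. Then $pn_w$ has the same value and slope as $N$ at the origin.

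We first show that $N\geq pn_w$ everywhere. With $u=e^{\gamma_st}$, Eq.~(\ref{rep}) can be written as
\be
N=u\int_0^\infty d\sigma\,e^{-u\sigma}F(\sigma),\qquad
F(\sigma)=\int_0^\infty dy\,y\,e^{-y}\,G\!\left(-\ln y-\frac{\ln\sigma}{\gamma_s}\right).
\ee
The conditions $0\leq G'\leq\gamma_sG$ imply that $F$ is nonincreasing and $\sigma F$ is nondecreasing. The function $pn_w$ has the same representation, with $F$ replaced by $p\min(1,w/\sigma)$.

Let $\delta F=F-p\min(1,w/\sigma)$. Then $\delta F$ is nonincreasing for $\sigma\leq w$, and $\sigma\,\delta F$ is nondecreasing for $\sigma\geq w$. The set where $\delta F<0$ is therefore an interval $(\sigma_1,\sigma_2)$. The matching of value and slope means that
\be
\int_0^\infty d\sigma\,e^{-\sigma}\,\delta F(\sigma)\,\ell(\sigma)=0
\ee
for every linear function $\ell(\sigma)=\ell_0+\ell_1\sigma$. Unless $\delta F$ vanishes identically, it must then change sign twice, so that $0<\sigma_1<\sigma_2<\infty$. Choose $\ell$ to agree with $e^{-(u-1)\sigma}$ at $\sigma_1$ and $\sigma_2$. By convexity, $e^{-(u-1)\sigma}-\ell(\sigma)$ is nonpositive between these points and nonnegative outside. Hence
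\be
N-pn_w=u\int_0^\infty d\sigma\,e^{-\sigma}\,\delta F(\sigma)\left[e^{-(u-1)\sigma}-\ell(\sigma)\right]\geq0 .
\ee

The integrand of the BK equation is nondecreasing in $N(r_1)$ and $N(r_2)$ on $[0,1]$. Evaluating Eq.~(\ref{wave}) at the point of contact thus gives
\be
v_s\,p\,n_w'(0)\geq p\,\big(\chi(\partial_t)n_w\big)(0)-p^2\,{\cal V}(w),
\ee
that is, $p\geq\Delta(w)/{\cal V}(w)$. In the original variable, $N(t)\geq N(t_0)=p\,n(w)\geq n(w)\Delta(w)/{\cal V}(w)$. This proves Eq.~(\ref{lower}).

We apply it with $w=0.195$, for which $E_1(w)\approx1.24343$ and
\be
n(w)>0.4196,\qquad\eta(w)>0.5777 .
\label{neta}
\ee
We need a lower bound on $\Delta$ and an upper bound on ${\cal V}$.

By Eqs.~(\ref{k}) and (\ref{H}), $\Delta$ is a sum of positive terms,
\be
\Delta=\sum_{j\geq0}\frac{\gamma_s^2}{(j+\gamma_s)^2}\int_{-\infty}^0ds\,e^{js}H(we^{\gamma_ss})
+\sum_{j\geq1}\frac{\gamma_s^2}{(j-\gamma_s)^2}\int_0^\infty ds\,e^{-js}H(we^{\gamma_ss}).
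\ee
We keep $j=0$ in the first sum and $j=1,2$ in the second. Let $\theta=1/\gamma_s\approx1.5935$. Since $H'(z)=ze^{-z}$, the function $H$ is increasing and satisfies
\be
\frac{z^2}2-\frac{z^3}3\leq H(z)\leq\frac{z^2}2-\frac{z^3}3+\frac{z^4}8,\qquad
\theta\int_0^\infty dz\,z^{-\theta-1}H(z)=\Gamma(2-\theta).
\ee
The three terms are therefore at least
\begin{align}
\theta\left(\frac{w^2}4-\frac{w^3}9\right)&>0.0138,\nonumber\\
\frac{\gamma_s^2}{(1-\gamma_s)^2}\left[\Gamma(2-\theta)\,w^\theta
-\theta\left(\frac{w^2}{2(2-\theta)}-\frac{w^3}{3(3-\theta)}+\frac{w^4}{8(4-\theta)}\right)\right]&>0.2537,\\
\frac{\gamma_s^2}{(2-\gamma_s)^2}\,\frac{H(w)}2&>0.0017.\nonumber
\end{align}
In the second line the prefactor is $2.8389$ and the bracket is $0.16125-0.07185$, to the digits shown. Thus $\Delta>0.2692$.

To bound ${\cal V}$, note that $n_w$ is log-concave in $t$. It is the convolution of a translate of $G_*$ with the density $\gamma_s\exp(\gamma_ss-e^{\gamma_ss})$. Hence
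\be
n_w(\ln r_1^2)\,n_w(\ln r_2^2)\leq n_w(\ln r_1r_2)^2.
\label{geo}
\ee
Place the endpoints of the parent dipole at $\pm1/2$ in the complex plane and the gluon at $z$, and let $\zeta=z^2-1/4$. Then $r_1r_2=|\zeta|$. Since the map is two-to-one, the BK measure becomes $d^2\zeta/(4\pi|\zeta|^2|\zeta+1/4|)$. We set $s=\ln(4|\zeta|)$ and perform the angular average with the binomial series. This gives
\be
{\cal V}\leq2\sum_{j\geq0}c_j\left[\int_{-\infty}^0ds\,e^{2js}\phi(s)+\int_0^\infty ds\,e^{-(2j+1)s}\phi(s)\right],
\qquad c_j=16^{-j}\binom{2j}{j}^2,
\label{Vbound}
\ee
where $\phi(s)=n(w_0e^{\gamma_ss})^2$ and $w_0=0.0817>4^{-\gamma_s}w$. We will use the following rounded values, which follow from the power series of $E_1$:
\be
\begin{array}{c|ccc}
s&\ w_0e^{\gamma_ss}\ &\ \sqrt{\phi(s)}\ &\ q(s)\equiv\phi'/\phi\ \\\hline
0&0.08170&0.24247&0.849\\
1&0.15303&0.36337&0.765\\
3&0.53684&0.69318&0.503
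\end{array}
\ee

For $j\geq1$ we use $\phi(s)\leq\phi(0)e^{q(0)s}$, which holds by log-concavity. As $0<q(0)<1$, the bracket in Eq.~(\ref{Vbound}) is at most $\phi(0)\,[1/(2j)+1/(2j+1)]$. The resulting sum is
\be
\sum_{j\geq1}c_j\left(\frac1{2j}+\frac1{2j+1}\right)=\ln4-1.
\ee
To see this, note that Eq.~(\ref{geo}) is an equality for a pure power $e^{\omega t}$. Equation (\ref{Vbound}) with $\phi=4^{-2\omega}e^{2\omega s}$ therefore reproduces $V_{12}$ at $\omega_1=\omega_2=\omega$, which is $1/\omega+O(\omega^2)$. Comparing the constant terms gives the identity. The terms $j\geq1$ thus contribute at most $2(\ln4-1)\phi(0)<0.0455$.

For $j=0$ and $s<0$, Eq.~(\ref{nbounds}) gives $\sqrt{\phi(s)}\leq w_0e^{\gamma_ss}(B-\gamma_ss)$, with $B=\ln(1/w_0)+1-\gamma_E+w_0/2<2.969$. Hence
\be
\int_{-\infty}^0ds\,\phi(s)\leq\theta w_0^2\left(\frac{B^2}2+\frac B2+\frac14\right)<0.0654 .
\ee
For $j=0$ and $s>0$, log-concavity gives
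\be
\int_{a-1}^{a+1}ds\,e^{-s}\phi(s)\leq2e^{-a}\phi(a)\,\frac{\sinh(1-q(a))}{1-q(a)}.
\ee
The right side is below $0.0981$ for $a=1$ and below $0.0499$ for $a=3$. The range $s>4$ contributes at most $e^{-4}<0.0184$. Altogether
\be
{\cal V}<2\,(0.0654+0.0981+0.0499+0.0184)+0.0455=0.5091 .
\ee

Combining these estimates, we have
\be
\frac{n(w)\Delta(w)}{{\cal V}(w)}>\frac{0.4196\times0.2692}{0.5091}>0.2218>N_s .
\ee
Equation (\ref{lower}) therefore applies at the saturation scale. With Eqs.~(\ref{gammadef}) and (\ref{neta}) it yields
\be
\gamma_{\rm sat}>4(e^{1/4}-1)\,\gamma_s\,\eta(w)>1.136\times0.6275\times0.5777>0.41,
\ee
which is statement 3.

\subsection{Dependence on the initial conditions}

BUW considered the starting distributions $S=e^{-\Omega_0}$ with
\be
\Omega_0=\tfrac14r^2Q_0^2\ln\left(e+\frac1{r^2\Lambda^2}\right)\quad\mbox{(MV)},\qquad\qquad
\Omega_0=\tfrac14(r^2Q_0^2)^{\gamma_0}.
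\label{initial}
\ee
The second family contains the GBW model at $\gamma_0=1$. The selection of a traveling wave by such initial conditions was described in Ref.~\cite{MP}. It follows from the known results (a)--(c), as we now recall. By Eq.~(\ref{cascade}),
\be
S(t,Y)=\E\exp\Big[-\sum_i\Omega_0(t+\xi_i(Y))\Big].
\label{SY}
\ee

For $\gamma_0<\gamma_s$, shift $t$ by $-vY$ with $v=\chi(\gamma_0)/\gamma_0$. The sum becomes a multiple of the martingale in (a), so the solution converges to the scaling solution of speed $v$. For $\gamma_0=\gamma_s$, the last statement in (c) gives convergence to the critical solution in the same way.

For $\gamma_0>\gamma_s$ and for the MV model, $\Omega_0$ is continuous and is $O(e^{\omega t})$ as $t\to-\infty$ for some $\omega>\gamma_s$. We shift $t$ by $-m(Y)$. The tightness in (c), applied with an exponent between $\gamma_s$ and $\omega$, shows that the dipoles with $|\xi_i-m(Y)|>K$ give a contribution that vanishes in probability as $K\to\infty$, uniformly in $Y$. The sum therefore converges in law to the corresponding sum over the limiting point process. The Poisson formula gives
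\be
S(t-m(Y),Y)\to\E\exp\left(-{\rm const}\times Ze^{\gamma_st}\right),
\ee
which is again the critical solution.

After centering at the saturation scale, each of these limits is the same along all sequences $Y=h,2h,\ldots$ The centered solution is continuous in $Y$, so the Croft-Kingman lemma \cite{Kingman} gives convergence as $Y\to\infty$ without restriction.

The slopes converge as well. For the second family in Eq.~(\ref{initial}), $S(t,Y)$ is a Laplace transform in the variable $r^{2\gamma_0}$. For the MV model, $d\Omega_0/dr^2$ is completely monotone in $r^2$. Then $e^{-\Omega_0}$ is completely monotone, and by Eq.~(\ref{cascade}) so is $S(t,Y)$. In both cases $S$ is a convex function of a fixed power of $r$. Pointwise convergence to a differentiable limit then implies convergence of the derivative.

We conclude that Eq.~(\ref{main}) holds for the MV model and for all $\gamma_0\geq\gamma_s$. For the MV model and for every $\gamma_0>0$, the anomalous dimension at the saturation scale is below $0.48$ at all sufficiently large rapidities.

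Equation (\ref{SY}) also gives an exact restriction at finite rapidity. For the second family, $N$ and $\Omega$ are strictly concave in $r^{2\gamma_0}$ when $Y>0$. Hence $\gamma(r,x)<\gamma_0$ and $\partial\ln N/\partial\ln r^2<\gamma_0$ for all $r$. BUW pointed out a disagreement with the fits of Ref.~\cite{Albacete}, which indicated universal behavior even for $\gamma_0=0.42$. The exact solution with this initial condition never has a logarithmic slope above $0.42$, so it cannot approach the critical solution. This agrees with Refs.~\cite{MP,BUW}.

\section{Conclusions}

Every geometrically scaling solution of the leading order BK equation has the representation (\ref{rep}). The only part that is not explicit is a distribution function whose logarithmic slope cannot exceed $\gamma_s$. As a result, no scaling solution is steeper, at any height, than the profile $N_*$ of Eq.~(\ref{Nstar}).

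At the saturation scale this gives $\gamma<0.48$ for every growth rate of $Q_s$. For the universal solution the equation itself supplies the opposite bound, $\gamma>0.41$. The numerical value $0.44$ of Ref.~\cite{BUW} lies in this interval. Its large deviation from $\gamma_s$ is thus an exact property of the equation, unrelated to the finite rapidity range or the momentum grid of a computation. Neither the DHJ value $0.628$ nor the KKT value $1/2$ is attained by any scaling solution. By Eq.~(\ref{smallr}), the anomalous dimension is still below $0.53$ for dipoles a hundred times smaller than $1/Q_s$. Equations (\ref{cross}) and (\ref{lower}) allow a parameterization to be tested against the scaling regime of the BK equation without solving it.

Our bounds do not determine the second digit of $\gamma_\infty(1)$, nor the rapidity at which a given solution enters the interval (\ref{main}). The derivation uses the scale invariance and the exact form of the leading order kernel, and we make no claim about running coupling or higher order corrections.

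\end{document}
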